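\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}

\newcommand{\stateA}{\begin{thmA}
Let $\gamma$ be a rectifiable Jordan curve in the hyperbolic plane, or a rectifiable Jordan curve in the round sphere which is disjoint from its antipodal image. Then $\gamma$ inscribes a rectangle of angle $\theta$ for every $\theta\in(0,\pi)$.
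\end{thmA}}
\newcommand{\stateB}{\begin{thmB}
For every $r\in(0,1/2)$ there is a rectifiable Jordan curve in the round sphere which, for all $\theta$ sufficiently close to $\pi$, inscribes no isosceles trapezoid of aspect ratio $r$ and angle $\theta$. The curve lies in an open hemisphere and is real analytic away from two points.
\end{thmB}}

\title{Inscriptions in Rectifiable Jordan Curves\\ in the Hyperbolic Plane and the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a spectral invariant to the region bounded by a Jordan curve in the hyperbolic plane or the round sphere, and use it to stop inscribed rectangles from collapsing under smooth approximation. It follows that every rectifiable Jordan curve in the hyperbolic plane inscribes rectangles of every angle, as does every rectifiable spherical Jordan curve disjoint from its antipodal image. This solves the hyperbolic case of a problem raised by Naseri Sadr, and the spherical case under the hypothesis of his theorem for smooth curves. We also show that the isosceles trapezoid peg problem has a negative answer on the sphere, already for rectifiable curves.
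\end{abstract}

\section{Introduction}

A Jordan curve \emph{inscribes} a quadrilateral if it passes through the four vertices of a similar quadrilateral. The study of such inscriptions goes back to a question asked by Toeplitz \cite{Toeplitz} in 1911.

\begin{conjecture}[Square Peg Problem]
Every Jordan curve in the Euclidean plane inscribes a square.
\end{conjecture}

\noindent Greene and Lobb proved by symplectic methods that smooth curves inscribe every rectangle \cite{GL-rect}, and then every cyclic quadrilateral \cite{GL-cyclic}. In \cite{GL-Floer} they introduced Jordan Floer homology, whose spectral invariants give access to \emph{rectifiable} curves, those of finite length. For rectangles, the Euclidean problem for such curves is now solved.

\begin{theorem}[Asano--Ike \cite{AI}]
Every rectifiable Jordan curve in the Euclidean plane inscribes every rectangle.
\end{theorem}

\noindent Further classes of Euclidean curves are treated in \cite{AI-Liouville,LiPan}, and arbitrary ones inscribe a positive measure of rectangles \cite{GL-measure}. Barber \cite{Barber} has carried Jordan Floer homology and its spectral invariants over to isosceles trapezoids.

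Our subject is the other two geometries of constant curvature, in which rectangles are defined as in Section \ref{sec:definitions}. The closest earlier result concerns smooth curves.

\begin{theorem}[Naseri Sadr \cite{NS}]
Every smooth Jordan curve in the hyperbolic plane inscribes every cyclic quadrilateral. Every smooth Jordan curve in the round sphere which is disjoint from its antipodal image inscribes every rectangle.
\end{theorem}

\noindent The concluding section of that paper raises the following problem, and suggests attacking it with the ideas of \cite{GL-Floer}.

\begin{question}[Naseri Sadr \cite{NS}]\label{q:NS}
Do rectifiable Jordan curves in the hyperbolic plane and in the sphere inscribe every rectangle?
\end{question}

\noindent Our first result answers this completely in the hyperbolic plane. On the sphere it covers the curves that satisfy the antipodal hypothesis above.

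\stateA

\noindent In particular, all of these curves inscribe a square. Our proof does not apply to spherical curves that meet their antipodal image, and we leave that part of Question \ref{q:NS} unanswered.

\subsection{Why rectangles?}

In the Euclidean plane, every isosceles trapezoid is conjectured to inscribe in every Jordan curve \cite[Conjecture 1.2]{Barber}. One might therefore expect Theorem A to hold for isosceles trapezoids. On the sphere it does not.

\stateB

\noindent The example was suggested by the analysis in \cite{Barber} of the limit $\theta\to\pi$. There, inscribed trapezoids either collapse to a critical point of the curvature or flatten onto four collinear points of the curve. A sphere contains no four collinear points, and a loxodrome has no critical points of curvature. We join two loxodromes and check that no trapezoid survives near their ends.

\subsection{Inscriptions of rectangles and trapezoids}\label{sec:definitions}

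Following \cite{NS}, a \emph{rectangle of angle} $\theta\in(0,\pi)$ is a set of four distinct points
\[
\exp_x(v),\quad \exp_x(e^{i\theta}v),\quad \exp_x(-v),\quad \exp_x(-e^{i\theta}v).
\]
Thus its diagonals have equal length, bisect each other, and meet at the angle $\theta$. More generally, the type of a cyclic quadrilateral is given in \cite{NS} by the angles that its sides subtend at the centre of its circle. On the sphere, this amounts to prescribing its Euclidean similarity class in $\R^3$.

As in \cite{Barber}, an \emph{isosceles trapezoid of aspect ratio $r$ and angle $\theta$} is a set similar to
\[
T_{r,\theta}=\{-r,\ 1-r,\ -re^{-i\theta},\ (1-r)e^{-i\theta}\}\subset\C .
\]
A spherical curve inscribes it if it contains a subset of $\R^3$ similar to $T_{r,\theta}$.

\subsection{Shrinkout and spectral invariants}

Rectangles found on smooth approximations of a curve may converge to a single point. This is called \emph{shrinkout}. We obstruct it by the strategy of \cite{GL-Floer,AI,Barber}: we determine which actions a collapsing rectangle can have, and show that some spectral invariant avoids them.

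On the sphere there is an immediate difficulty. If the curve encloses area $A$, then the area of a capping is defined only modulo $A$ and $4\pi$, and these two numbers usually generate a dense subgroup of $\R$. We remove this ambiguity by describing a rectangle through the midpoints of two opposite sides. The problem then becomes one about exact Lagrangians in a cotangent bundle (Section \ref{sec:setup}), where Viterbo's generating function invariants \cite{Viterbo} can take the place of Floer homology.

In place of the curve we use Hamiltonians supported in the region that it bounds, as in the construction of symplectic capacities \cite{Viterbo,HZ}. The resulting invariant stays away from $0$ by monotonicity. It stays away from $A$ by a displacement argument, combined with a perturbation near one point at which the curve has a tangent (Section \ref{sec:spectral}). A collapsing rectangle, on the other hand, has limiting action either $0$ or at least $A$ (Section \ref{sec:nonsmooth}).

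\section{The Lagrangian setup}\label{sec:setup}

Fix a curve $\gamma$ as in Theorem A and an angle $\theta\in(0,\pi)$. We first place $\gamma$ in the interior of a smooth closed disc $N$ in a closed oriented surface $\Sigma$ of constant curvature $\pm1$. We write $d$ for the distance on $\Sigma$, $\iota$ for its injectivity radius, and $\omega$ for its area form.

In the hyperbolic case, let $N$ be a closed ball with $\gamma$ in its interior. Since surface groups are residually finite, there is a closed hyperbolic surface $\Sigma$ with $\iota>3\diam N$, and we embed $N$ isometrically in it.

In the spherical case, let $\Sigma=S^2$, so that $\iota=\pi$. Let $\Omega$ be the component of $S^2\setminus\gamma$ that does not contain $-\gamma$. Then $\overline\Omega$ lies in one component of the complement of $-\gamma$. It cannot lie in $-\Omega$, since that would give $\overline\Omega\subset-\overline\Omega\subset\Omega$. Hence $\overline\Omega\cap-\overline\Omega=\emptyset$, and we choose a smooth disc $N$ around $\overline\Omega$ with $\diam N<\pi$.

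In both cases, $\Omega\subset N$ denotes the open disc bounded by $\gamma$, and $A=\Area(\Omega)$. We fix numbers
\[
\diam N<\rho_1<\rho_2<\min\{\iota,\,2\diam N\}.
\]
The symbols $\sn,\cs,\tn$ stand for $\sin,\cos,\tan$ in the spherical case and for $\sinh,\cosh,\tanh$ in the hyperbolic case. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=dH$, and $\phi_H^t$ is the flow of $X_H$. A cotangent bundle carries the symplectic form $d\lambda_{\mathrm{can}}$, where $\lambda_{\mathrm{can}}=\xi\,dq$.

\subsection{Midpoint coordinates}

Let $U=\{(z,z')\in\Sigma\times\Sigma: d(z,z')<\iota\}$, with the symplectic form $\omega'-\omega$, where a prime denotes pullback from the second factor. A point of $U$ is uniquely of the form $(\exp_m(-v),\exp_m(v))$ with $|v|<\iota/2$. We define
\[
e:U\to T^*\Sigma,\qquad e(z,z')=\big(m,\ \omega(u,\cdot)\big),\qquad u=2\sn|v|\,\frac{v}{|v|},
\]
with $u=0$ when $v=0$. These coordinates are well known; see \cite{RO}.

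\begin{lemma}
The map $e$ is a symplectic embedding which takes the diagonal onto the zero section.
\end{lemma}

\begin{proof}
Clearly $e$ is a smooth embedding with the stated effect on the diagonal. We may check that it is symplectic in the model surface, viewed as a quadric in $\R^3$. There $z'-z=u$, and each Killing field $Y$ has a Hamiltonian $h$ which is the restriction of a linear function. On pairs, $Y$ is generated by
\[
h(z')-h(z)=dh_m(u)=-\omega(u,Y(m)).
\]
On the cotangent bundle its lift is generated by $-\xi(Y)$. So $e$ is equivariant and matches the Hamiltonians. Consequently $e^*d\lambda_{\mathrm{can}}$ and $\omega'-\omega$ agree whenever one argument is tangent to an orbit of the isometry group. Away from the diagonal these orbits have codimension one, so the two forms are equal.
\end{proof}

Let $X=\Sigma\times\Sigma$, with diagonal $\Delta$. Using $e\times e$, we regard a quadruple $(z,z';w,w')\in U\times U$ as a point $(m,\xi;m',\xi')$ of $T^*X$.

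\subsection{The Lagrangian of rectangles}

Suppose that two opposite sides of a rectangle have length $2a$, and that their midpoints are at distance $2b$. If these sides subtend the angle $\theta$ at the centre, and the diagonals have length $\delta$, then the formulae for a right triangle give
\begin{equation}\label{eq:trig}
\tn a=\sn b\,\tan(\theta/2),\qquad \cs(\delta/2)=\cs a\,\cs b .
\end{equation}
The first equation defines an odd increasing function $a(b)$ near $0$. Let $b_1<\rho_1/2$ be the value of $b$ at which $\delta=\rho_1$. Choose a smooth function $F:[0,\infty)\to[0,\infty)$ such that:
\begin{itemize}
\item $F(0)=0$, and $F'(2b)=2\sn a(b)$ for $0\le b\le b_1$;
\item $F'\ge F'(2b_1)$ on $[2b_1,\rho_1]$, and $F'>0$ on $(0,\rho_2)$;
\item on $[\rho_2,\infty)$, the function $F$ is a constant greater than $A$.
\end{itemize}
Then $f(m,m')=F(d(m,m'))$ is a smooth non-negative function on $X$ which vanishes exactly on $\Delta$. Its critical values are $0$ and $\max f>A$. Let $M\subset T^*X$ be the graph of $-df$.

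\begin{lemma}\label{lem:rectangles}
If $z,z',w,w'\in N$ and $(z,z';w,w')\in M$, then either the four points coincide, or they form a rectangle of angle $\theta$ with diagonals $zw$ and $z'w'$.
\end{lemma}

\begin{proof}
Put $2b=d(m,m')$. If $b=0$, then $\xi=\xi'=0$ and the four points coincide. If $2b\ge\rho_2$, then again $\xi=\xi'=0$, so $d(z,w)=2b>\diam N$, which is impossible.

Otherwise $\xi$ and $\xi'$ have norm $F'(2b)>0$, and each points along the geodesic $mm'$ towards its other end. The half-turn about the midpoint of $mm'$ therefore takes $(z,z')$ to $(w,w')$, and the reflection in $mm'$ exchanges $z$ and $z'$. So the four points form a rectangle whose sides $zz'$ and $ww'$ have length $2a$, where $2\sn a=F'(2b)$.

Its diagonal $\delta$ is less than $\iota$. On the sphere this is because $a,b<\pi/2$, and in the hyperbolic case it is because $\delta\le 2a+2b<3\diam N$. Hence $2b\le\delta=d(z,w)<\rho_1$. If $b>b_1$, the second property of $F$ gives $a\ge a(b_1)$, and so $\delta>\rho_1$, a contradiction. Thus $b\le b_1$ and $a=a(b)$, and the angle is $\theta$ by \eqref{eq:trig}.
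\end{proof}

\subsection{The Lagrangian of a Hamiltonian}

Give $X$ the form $\omega\oplus\omega$. Let $G$ be a smooth function supported in the interior of $N\times N$, and write $(z',w')=\phi^1_G(z,w)$. Each coordinate moves a distance of at most $\diam N<\iota$. The graph
\[
\Gamma_G=\{(z,z';w,w'):(z,w)\in X\}
\]
is therefore a Lagrangian submanifold of $T^*X$. The exact isotopy $\Gamma_{sG}$ joins it to the zero section.

Choose a primitive $\lambda$ of $\omega$ on $N$. On $N\times N$ we have $e^*\lambda_{\mathrm{can}}=\lambda'-\lambda+d\psi$ for a smooth function $\psi$ which vanishes on the diagonal.

\begin{definition}[Action]
Let $(z(t),w(t))$ be the trajectory of $G$ from $(z,w)$ to $(z',w')$. We set
\[
\cA_G=G(z,w)+\int_{z(t)}\lambda+\int_{w(t)}\lambda+\psi(z,z')+\psi(w,w')
\]
on $N\times N$, and $\cA_G=0$ elsewhere. The \emph{action} of a point of $\Gamma_G\cap M$ is the value of $\cA_G+f$ there.
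\end{definition}

\noindent By Cartan's formula, $\cA_G$ is a primitive of $\lambda_{\mathrm{can}}$ on $\Gamma_G$.

\section{Spectral invariants}\label{sec:spectral}

Let $L\subset T^*X$ be Hamiltonian isotopic to the zero section, and let $\cA$ be a primitive of $\lambda_{\mathrm{can}}$ on $L$. By Sikorav's theorem \cite{Sikorav}, $L$ has a generating function $S:X\times\R^k\to\R$ which is quadratic at infinity. We normalise it to agree with $\cA$ on its fibre-critical set. Along an exact isotopy, $S$ can be chosen to vary smoothly.

Via the Thom isomorphism, the class $[\Delta]\in H_2(X;\mathbb F_2)$ defines a minimax critical value of $S+g$ for each $g\in C^\infty(X)$, which we denote by $c(L,g)$. Similarly, the fundamental class of $\Delta$ defines a minimax critical value $c_\Delta(L)$ of the restriction of $S$ to $\Delta\times\R^k$. By the uniqueness theorem of Viterbo and Th\'eret \cite{Viterbo,Theret}, these numbers do not depend on $S$.

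If $(L_s,\cA_s)$ is a smooth family, parametrised by embeddings $i_s$, then we call
\[
V_s=\partial_s(\cA_s\circ i_s)-\lambda_{\mathrm{can}}(\partial_s i_s)
\]
its \emph{velocity}. This is a function on $L_s$, and it equals $\partial_sS_s$ on the fibre-critical set. We write $N^*\Delta=\{(m,\xi;m,-\xi)\}$ for the conormal bundle of $\Delta$, and recall the following standard properties \cite{Viterbo,Theret}.

\begin{proposition}\label{prop:standard}\leavevmode
\begin{enumerate}
\item The number $c(L,g)$ is the value of $\cA+g$ at a point of $L\cap\operatorname{graph}(-dg)$.
\item If $L=\operatorname{graph}(dg_0)$ and $\cA=g_0$, then $c(L,g)$ is the infimum of those $a$ for which $[\Delta]$ is represented in $\{g_0+g\le a\}$. The zero section with $\cA=0$ has $c_\Delta=0$.
\item If $g$ vanishes on $\Delta$, then $c(L,g)\le c_\Delta(L)$.
\item For a smooth family, $c(L_s,g_s)$ is Lipschitz in $s$. Where its derivative exists, it lies between the minimum and the maximum of $V_s+\partial_sg_s$ on $L_s\cap\operatorname{graph}(-dg_s)$. The same holds for $c_\Delta(L_s)$, with the function $V_s$ on $L_s\cap N^*\Delta$.
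\end{enumerate}
\end{proposition}

\noindent Property (3) holds because a cycle over $\Delta$ is also a cycle over $X$. Property (4) is the usual consequence of the deformation lemma: a nearly optimal cycle can be pushed below the minimax level outside any neighbourhood of the critical set.

We use two kinds of families. If $L_s$ is moved by the flow of a function $E$ on $T^*X$, then the primitives can be chosen so that $V_s=E+\text{const}$, for any given constant. If $L_s=\Gamma_{G_s}$, then the first variation of the action gives
\begin{equation}\label{eq:velocity}
V_s=\int_0^1(\partial_sG_s)\big(\phi^t_{G_s}(z,w)\big)\,dt .
\end{equation}

\begin{definition}[Spectral invariant]
The \emph{spectral invariant} of $G$ is $\ell(G)=c(\Gamma_G,f)$.
\end{definition}

\noindent It is the action of a point of $\Gamma_G\cap M$. Applying \eqref{eq:velocity} to a linear path shows that $\ell(G)\le\ell(G')$ whenever $G\le G'$.

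\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
There is a function $G_*$ supported in $\Omega\times\Omega$, with $0\le G_*\le A$, such that $\ell(G_*)>0$.
\end{proposition}

\begin{proof}
Fix $x_0\in\Omega$, and take a function $G\ge0$ supported in $\Omega\times\Omega$ with a positive maximum at $(x_0,x_0)$. For small $s$, the Lagrangian $\Gamma_{sG}$ is the graph of $dg_s$, where $g_s$ is its primitive. By \eqref{eq:velocity} we have $\partial_sg_s\ge0$, with strict inequality at the fixed point $(x_0,x_0)$.

Fix a small $s>0$. Then $g_s+f\ge0$, and its zero set lies in the open set
\[
\{(m,m'):d(m,m')<\iota,\ m\ne x_0\}.
\]
So do its sublevel sets for all sufficiently small positive levels. This open set retracts by deformation onto a punctured surface, so it does not carry $[\Delta]$. By Proposition \ref{prop:standard}(2), we may take $G_*=sG$.
\end{proof}

\subsection{The upper bound}

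A displacement argument readily bounds $\ell(G)$ by $A$, but we need a definite gap. We obtain it by moving one of the two copies of $\Omega$. The cost of doing so is quadratic in the size of the motion, while the gain is linear. We begin with the cost.

\begin{lemma}\label{lem:cost}
There is a constant $C_0$, depending only on $f$, with the following property. Let $h$ be a smooth function supported in the interior of $N$, and put $G^h(z,w)=G(z,\phi_h^{-1}(w))$. Then
\[
\ell(G)\le c_\Delta(\Gamma_{G^h})+C_0\Lip(h)^2 .
\]
\end{lemma}

\begin{proof}
Consider $G_s(z,w)=G(z,\phi_h^{-s}(w))$ and $g_s=(1+s)f$ for $s\in[0,1]$. The function $\partial_sG_s$ is the derivative of $h(w)$ along the flow of $G_s$, so \eqref{eq:velocity} gives $V_s=h(w')-h(w)$.

At a point of $\Gamma_{G_s}\cap\operatorname{graph}(-dg_s)$ we have
\[
2\sn\big(d(w,w')/2\big)=|\xi'|\le2|df|,
\]
and hence $d(w,w')\le\pi|df|$. Since $f$ is smooth and non-negative on a closed manifold, $|df|^2\le C_1f$ for some constant $C_1$. At such a point it follows that
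\[
V_s+\partial_sg_s\ \ge\ f-\pi\Lip(h)\sqrt{C_1f}\ \ge\ -C_0\Lip(h)^2,\qquad C_0=\pi^2C_1/4 .
\]
Parts (4) and (3) of Proposition \ref{prop:standard} now give
\[
\ell(G)-C_0\Lip(h)^2\le c(\Gamma_{G^h},2f)\le c_\Delta(\Gamma_{G^h}).\qedhere
\]
\end{proof}

The sphere itself may be too small for the displacement that we need. We find room in its cotangent bundle, using a form of the extension after restriction principle of Ekeland and Hofer \cite{EH}.

\begin{lemma}\label{lem:extension}
Let $K\subset\R^4$ be compact and convex, and let $i$ be a symplectic embedding of a neighbourhood of $K$ into $T^*\Sigma$. Then $i|_K$ extends to a symplectic embedding of any ball $B\supset K$.
\end{lemma}

\begin{proof}
We may assume that $0\in K$. For a symplectic embedding $j$ and $t\in(0,1]$, put $j^t(x)=t^{-2}\cdot j(tx)$, where the dot denotes multiplication in the fibres. This is again symplectic.

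Let $j$ be any Darboux chart defined near $0$. The germs of $i$ and $j$ at $0$ are joined by a smooth path of symplectic germs, since $T^*\Sigma$ and $\mathrm{Sp}(4,\R)$ are connected. So for small $t$, the embedding $j^t$ is defined on $B$ and is isotopic near $K$ to $i^t$, and hence to $i$. As $K$ is contractible, this isotopy is induced by a Hamiltonian diffeomorphism $\Psi$ of $T^*\Sigma$. The map $\Psi\circ j^t$ is the required extension.
\end{proof}

\begin{lemma}\label{lem:displace}
Let $P\subset N$ be a smooth closed disc. Suppose that two disjoint arcs, transverse to $\partial P$, cut it into closed pieces $P_1,P_0,P_2$, with $P_0$ in the middle. Let $D$ and $D'$ be compact subsets of the interior of $P$ with $D\cap P_2=D'\cap P_1=\emptyset$. If $G$ is supported in $D\times D'$, then
\[
c_\Delta(\Gamma_G)\le\Area(P_0).
\]
\end{lemma}

\begin{proof}
Fix $\alpha>\alpha_0>\Area(P_0)$. By Moser's argument, there is an area-preserving map from $P$ onto a convex disc $Q\subset\R\times(0,1)$ which takes $D$ into $\{x<\alpha_0\}$ and $D'$ into $\{x>0\}$. Indeed, we may send the two arcs to vertical segments in a disc that is close to a rectangle of height one.

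The translation of $\R^2$ by $(-\alpha_0,0)$ separates $D$ from $D'$, and it is generated by $-\alpha_0y$. Apply it in the second factor of $\R^2\times\R^2$, and cut off its Hamiltonian outside the region swept out by $Q\times Q$. We obtain a compactly supported Hamiltonian of oscillation less than $\alpha$ whose time-one map separates $D\times D$ from $D'\times D'$. Lemma \ref{lem:extension}, with $K=Q\times Q$, transplants it to a Hamiltonian $E$ on $T^*\Sigma$ with
\[
\max E-\min E<\alpha,\qquad \phi^1_E\big(e(D\times D)\big)\cap e(D'\times D')=\emptyset .
\]
Let $k_s$ be the flow of $E$ acting on the first factor of $T^*X$. We normalise primitives so that its velocity takes values in $[0,\alpha]$. By Proposition \ref{prop:standard},
\[
c_\Delta(\Gamma_G)\le c_\Delta(k_1\Gamma_G),\qquad c_\Delta(k_1\Gamma_0)\le\alpha .
\]

Now consider the family $k_1\Gamma_{sG}$, for $s\in[0,1]$. Its velocity vanishes except at points arising from $(z,w)\in\supp G$. At those points $z,z'\in D$ and $w,w'\in D'$. Such a point lies in $N^*\Delta$ only if $\phi_E^1(e(z,z'))=e(w',w)$, which is impossible. Therefore $c_\Delta(k_1\Gamma_{sG})$ is constant in $s$. We conclude that $c_\Delta(\Gamma_G)\le\alpha$, and we let $\alpha$ decrease to $\Area(P_0)$.
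\end{proof}

\begin{proposition}\label{prop:upper}
There is an $\eta>0$ such that $\ell(G)\le A-\eta$ for every $G$ supported in $\Omega\times\Omega$.
\end{proposition}

\begin{proof}
Work in a Darboux chart $(x,y)$ that meets $\gamma$, and parametrise $\gamma$ there by Euclidean arc length. Its derivative exists and has norm one almost everywhere. After a rigid motion of the chart, we may therefore assume that $\gamma(t)=(t,0)+o(t)$. We will choose small positive numbers $\sigma$, $\varepsilon$ and $R$, in that order.

We first flatten the curve near the origin. For small $R$, the part of $\gamma$ in $[-3R,3R]^2$ lies on the arc $\gamma([-4R,4R])$, along which $|\gamma(t)-(t,0)|\le\varepsilon R$. This arc has length $8R$, and its projection to the $x$-axis has length at least $8R-2\varepsilon R$. So the set of vertical lines that meet it more than once has measure at most $2\varepsilon R$. Choose lines $x=x_-\in(-2R,-R)$ and $x=x_+\in(R,2R)$ that meet it exactly once.

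The curve crosses these lines, so $\Omega$ lies on exactly one side of the strip $|y|\le\varepsilon R$ in this box. We may assume that it lies below. Then
\[
\Omega^+=\Omega\cup\big((x_-,x_+)\times(-2\varepsilon R,2\varepsilon R)\big)
\]
is a Jordan domain of area at most $A+16\varepsilon R^2$. It coincides with $\{y<2\varepsilon R\}$ in the box $[-R,R]\times[-3R,3R]$.

Next we move the flat piece. Fix a smooth function $p$ supported in $(-1,1)$ which increases strictly from $0$ to $1$, stays equal to $1$ on an interval, and then decreases strictly to $0$. Fix also a smooth function $q$ supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. Put
\[
h(x,y)=\sigma R^2\,p(x/R)\,q(y/R).
\]
Then $\Lip(h)\le C_2\sigma R$, with $C_2$ independent of $\sigma$, $\varepsilon$ and $R$. For small $\sigma$, the map $\phi^1_h$ acts on the strip $|y|\le R$ by
\[
(x,y)\mapsto\big(x,\ y-\sigma R\,p'(x/R)\big).
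\]
Thus $\phi_h^1(\Omega^+)$ is obtained from $\Omega^+$ by removing a dent $E_1$ and adding a bump $E_2$. These have disjoint closures, and each has area $\sigma R^2$.

Let $P\subset N$ be a smooth disc which is a very thin neighbourhood of the closure of $\Omega^+\cup E_2$. Cut it along the lower edges of $E_1$ and $E_2$, extended slightly so as to reach $\partial P$. We obtain pieces $P_1\supset E_1$, $P_2\supset E_2$ and $P_0$, with
\[
\Area(P_0)\le A-\sigma R^2+17\varepsilon R^2 .
\]
Since $\overline\Omega\subset\{y\le\varepsilon R\}$ in the box, the set $D=\overline\Omega$ misses $P_2$, and the set $D'=\phi^1_h(\overline\Omega)$ misses $P_1$.

The function $G^h$ is supported in $D\times D'$. Lemmas \ref{lem:cost} and \ref{lem:displace} therefore give
\[
\ell(G)\le A-\big(\sigma-17\varepsilon-C_0C_2^2\sigma^2\big)R^2 .
\]
We choose $\sigma$ with $C_0C_2^2\sigma\le1/4$, and then $\varepsilon\le\sigma/68$. The claim holds with $\eta=\sigma R^2/2$.
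\end{proof}

\section{Inscriptions in non-smooth Jordan curves}\label{sec:nonsmooth}

\subsection{Approximating curves}

As in \cite{GL-Floer,Barber}, we approximate $\gamma$ by the images $\gamma_\rho$ of the circles of radius $\rho<1$ under a Riemann map from the unit disc to $\Omega$. This map extends to a homeomorphism of the closures, by Carath\'eodory's theorem. Since $\gamma$ is rectifiable, the lengths of the curves $\gamma_\rho$ are uniformly bounded \cite[Chapter 6]{Pommerenke}.

\begin{lemma}\label{lem:short}
Suppose that $\rho_n\to1$, that $z_n,z_n'\in\gamma_{\rho_n}$, and that $d(z_n,z_n')\to0$. Then there are subarcs of $\gamma_{\rho_n}$ from $z_n$ to $z_n'$ along which the integral of $\lambda$ tends to $0$.
\end{lemma}

\begin{proof}
The inverse of the extended Riemann map is uniformly continuous, so there are such subarcs with diameters $\delta_n\to0$. In a fixed chart on $N$, the form $\lambda$ differs along the $n$th arc by $O(\delta_n)$ from a form with bounded constant coefficients. The constant form has integral $O(\delta_n)$. So does the difference, because the lengths are bounded.
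\end{proof}

For $z\in\Omega$, let $\nu(z)\in[0,A)$ be the area enclosed by the curve $\gamma_\rho$ through $z$. The Hamiltonian flow of $\nu$ runs clockwise around each $\gamma_\rho$ with period one. Fix a smooth function $\chi$ which equals $0$ on $(-\infty,1]$, equals $1$ on $[2,\infty)$, and has $\chi'>0$ on $(1,2)$. For large $n$ we define
\[
G_n(z,w)=A\,\chi(s_1)\chi(s_2),\qquad s_1=n(A-\nu(z)),\quad s_2=n(A-\nu(w))
\]
on $\Omega\times\Omega$, and extend by zero. The time-one map of $G_n$ moves $z$ and $w$ anticlockwise along their level curves, through
\begin{equation}\label{eq:turns}
t_1=An\,\chi'(s_1)\chi(s_2)\ge0\qquad\text{and}\qquad t_2=An\,\chi(s_1)\chi'(s_2)\ge0
\end{equation}
periods respectively. In particular, a point moves only if it lies in the collar $\{\nu>A-2/n\}$, and these collars converge to $\gamma$.

\subsection{Shrinkout obstruction criterion}

The next lemma is our counterpart of \cite[Lemma 5.1]{GL-Floer} and of the shrinkout criterion in \cite{Barber}.

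\begin{lemma}\label{lem:shrinkout}
Along a sequence of values $n\to\infty$, let $(z_n,z_n';w_n,w_n')\in\Gamma_{G_n}\cap M$ be quadruples of points of $\Omega$ whose diameters tend to $0$. Then their actions have no accumulation point in $(0,A)$.
\end{lemma}

\begin{proof}
The terms $f$ and $\psi$ in the action tend to $0$. If $z_n$ moves, then its trajectory is homotopic within its level curve to $k_1$ full anticlockwise turns followed by the arc of Lemma \ref{lem:short}. That arc accounts for less than one period, in one direction or the other. Since $t_1\ge0$, we have $k_1\ge0$, and $k_1=0$ only if $t_1<1$. If $z_n$ does not move, then we put $k_1=0$. We define $k_2$ in the same way from $w_n$.

Each full turn contributes at least $A-2/n$ to the integral of $\lambda$, and $G_n\ge0$. So along a subsequence with $k_1+k_2\ge1$, the action is at least $A-o(1)$.

Along a subsequence with $k_1=k_2=0$, the action is $A\chi(s_1)\chi(s_2)+o(1)$. Here $t_1,t_2<1$, so \eqref{eq:turns} shows that the gradient of $\chi(s_1)\chi(s_2)$ tends to zero. This function takes all of its values, and all the values of its gradient, on $[1,2]^2$, and its only critical values are $0$ and $1$. The actions can therefore accumulate only at $0$ and $A$.
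\end{proof}

\subsection{Proof of the main results}

\stateA

\begin{proof}
For large $n$ we have $G_n=A$ on the support of $G_*$, so $G_n\ge G_*$. Propositions \ref{prop:lower} and \ref{prop:upper} then give
\begin{equation}\label{eq:window}
0<\ell(G_*)\le\ell(G_n)\le A-\eta .
\end{equation}
Choose a point $(z_n,z_n';w_n,w_n')\in\Gamma_{G_n}\cap M$ with action $\ell(G_n)$.

If $(z_n,w_n)$ were outside the support of $G_n$, this point would lie on the zero section and its action would be a critical value of $f$. Those values are $0$ and $\max f>A$, and both are excluded by \eqref{eq:window}. So all four points lie in $\Omega$. By Lemma \ref{lem:shrinkout} and \eqref{eq:window}, their diameters are bounded below for large $n$. By Lemma \ref{lem:rectangles}, they form rectangles of angle $\theta$.

In particular $z_n\ne z_n'$ and $w_n\ne w_n'$, so the four vertices lie in the collar $\{\nu>A-2/n\}$. A subsequence therefore converges to four points of $\gamma$. The lengths of the diagonals are bounded below, and are at most $\diam N<\iota$, so the limit is a rectangle of angle $\theta$. In the hyperbolic case its diagonals lie in the convex ball $N$, so it is also a rectangle in the hyperbolic plane.
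\end{proof}

We turn to the counterexample. For $\beta>0$, consider the double logarithmic spiral
\[
\Lambda_\beta=\{x\,e^{i\beta\log|x|}:x\in\R\setminus\{0\}\}\cup\{0\}\subset\C .
\]
It is closed, and it is invariant under the similarities $\zeta\mapsto\pm e^{(1+i\beta)t}\zeta$. We call $x$ the \emph{parameter} of the point $xe^{i\beta\log|x|}$. The first lemma is a quantitative form of the classical fact that a loxodrome has no vertices.

\begin{lemma}\label{lem:circle}
No circle or line contains four distinct points of $\Lambda_\beta$ whose parameters lie in an interval $[x_0,x_1]$ with $0<x_0<x_1<e^{\pi/\beta}x_0$.
\end{lemma}

\begin{proof}
Put $x=e^t$. Along the spiral, the equation of a circle or line becomes
\[
p(t)=c_0+c_1e^{2t}+e^t(c_2\cos\beta t+c_3\sin\beta t)=0,
\]
with real coefficients that are not all zero. Suppose that $p$ has four zeros in an interval of length less than $\pi/\beta$. By Rolle's theorem, the function
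\[
e^{2t}(e^{-2t}p')'=-(1+\beta^2)e^t(c_2\cos\beta t+c_3\sin\beta t)
\]
has two zeros in that interval, which forces $c_2=c_3=0$. But then $p$ has at most one zero.
\end{proof}

\begin{lemma}\label{lem:line}
Let $T$ be a set of four collinear points. For all sufficiently small $\beta>0$, the spiral $\Lambda_\beta$ contains no set similar to $T$.
\end{lemma}

\begin{proof}
Suppose that it does, for a sequence $\beta\to0$. Using the symmetries of $\Lambda_\beta$, we may assume that the four parameters lie in $[-1,1]$ and that one of them equals $1$. By Lemma \ref{lem:circle}, another is less than $1/2$.

As $\beta\to0$, the point with parameter $x\in[-1,1]$ converges uniformly to $x$. So our copies of $T$ have diameter bounded below, and along a subsequence the four parameters converge to four distinct limits. Now stretch the imaginary axis by the factor $1/\beta$. The points remain collinear, and
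\[
\big(x\cos(\beta\log|x|),\ \beta^{-1}x\sin(\beta\log|x|)\big)\longrightarrow(x,\ x\log|x|)
\]
uniformly on $[-1,1]$. Hence some function $g(x)=x\log|x|-c_1x-c_0$ has four distinct real zeros.

Replacing $g(x)$ by $-g(-x)$ if necessary, we may assume that $c_0\ge0$. If $c_0=0$, then the zeros are $0$ and $\pm e^{c_1}$. If $c_0>0$, then $g(0)<0$. In that case $g$ has at most one positive zero, by strict convexity on $[0,\infty)$, and at most two negative zeros, by strict concavity on $(-\infty,0]$. Either way there are at most three zeros, a contradiction.
\end{proof}

\stateB

\begin{proof}
As $\theta\to\pi$, the set $T_{r,\theta}$ converges to $T=\{\pm r,\pm(1-r)\}$. Since $r\ne1/2$, this consists of four distinct collinear points. Choose $\beta$ for $T$ by Lemma \ref{lem:line}.

Let $\zeta:S^2\to\C\cup\{\infty\}$ be a conformal identification, and put $\gamma=\zeta^{-1}(\Lambda_\beta\cup\{\infty\})$. This is a Jordan curve, real analytic away from $\zeta=0$ and $\zeta=\infty$. It is invariant under $\zeta\mapsto1/\zeta$, and its parametrisation by $x\in[-1,1]$ has constant speed $\sqrt{1+\beta^2}$ in the chart $\zeta$. It is therefore rectifiable. By choosing $\zeta$ so that a closed hemisphere is mapped into a small disc that misses $\Lambda_\beta$, we can place $\gamma$ in an open hemisphere.

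Suppose that $\gamma$ contains sets $T_n$ similar to $T_{r,\theta_n}$, with $\theta_n\to\pi$. The circumradius of $T_{r,\theta_n}$ tends to infinity, while that of $T_n$ is at most one. Hence $\diam T_n\to0$. After passing to a subsequence, and replacing $\zeta$ by $1/\zeta$ if necessary, we may assume that $T_n$ converges to a point with $|\zeta|\le1$.

The sets $\zeta(T_n)\subset\Lambda_\beta$ lie on circles or lines. Since $\zeta$ is conformal, the ratios of their pairwise distances converge to those of $T$. Apply symmetries of $\Lambda_\beta$ so that a point of largest modulus in $\zeta(T_n)$ becomes $1$, and pass to a subsequence along which the resulting sets converge.

If their diameters tend to zero, then all four parameters tend to $1$, which contradicts Lemma \ref{lem:circle}. Otherwise the limit is a subset of $\Lambda_\beta$ similar to $T$, which contradicts the choice of $\beta$.
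\end{proof}

\end{document}
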